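\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\rNE}{\mathsf{NE}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\rO}{\mathsf{O}}
\newcommand{\rSE}{\mathsf{SE}}
\newcommand{\rS}{\mathsf{S}}
\newcommand{\rSW}{\mathsf{SW}}
\newcommand{\Qn}{\widehat{Q}^n}
\newcommand{\Un}{\widehat{U}^n}
\newcommand{\Vn}{\widehat{V}^n}
\newcommand{\Wn}{\widehat{W}^n}
\newcommand{\Xn}{\widehat{X}^n}
\newcommand{\Yn}{\widehat{Y}^n}
\newcommand{\Zn}{\widehat{Z}^n}
\newcommand{\Gn}{\widehat{G}^n}
\newcommand{\Sn}{\widehat{S}^n}
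\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{\bf A Short Proof of the Diffusion Limit of\\ Poisson Limit-Order Book Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost, Lehoczky, Shreve \& Yu \cite{ALSY} found the diffusion limit of a
Poisson limit-order book and the limiting state of the book at a price
change. We give a short proof of their theorem, under the same hypotheses
and in the same topologies. Piecewise linear correctors and one
variation-of-constants formula take the place of the excursion analysis.
\end{abstract}

\section{Introduction and Main Results}\label{SecIntro}

In a Poisson limit-order book, unit orders arrive at fixed distances from
the best quotes, and orders left far from the quotes are slowly cancelled.
Almost, Lehoczky, Shreve \& Yu \cite{ALSY}, building on the dissertations
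of Almost and Yu, proved that such a book converges when time is
accelerated by $n$ and queue lengths are divided by $\sqrt n$. This paper
proves their theorem from the transition rates, using only textbook facts
about martingales and weak convergence.

The model is as follows. Buy orders are counted positively and sell orders
negatively. For $i=0,1,2$, the queue $i$ ticks below the ask gains one unit
at rate $\lambda_i$, and the queue $i$ ticks above the bid loses one unit
at rate $\mu_i$. The case $i=0$ is that of market orders. Each buy order at
least two ticks below the bid is cancelled at rate $\theta_b/\sqrt n$, and
each sell order at least two ticks above the ask at rate
$\theta_s/\sqrt n$. The arrival rates are balanced by means of two
parameters $a,b>1$ (Assumption \ref{A1}).

Let $Q^n=(U^n,V^n,W^n,X^n,Y^n,Z^n)$ list the queues at six consecutive
ticks, and put $\Qn(t)=Q^n(nt)/\sqrt n$. The scaled book starts near a
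point $(u_0,v_0,0,0,y_0,z_0)$ with $v_0>0>y_0$ (Assumption \ref{A2}). Until
one of the \emph{bracketing queues} $V^n,Y^n$ is empty, the signs of the
\emph{interior queues} $W^n,X^n$ determine the bid and the ask. As in
\cite{ALSY}, we keep the resulting transition rules, listed in
\eqref{rates}, in force afterwards. Thus $\Qn$ is defined for all time, and
it coincides with the scaled book up to and including the time
\[
\Sn:=\Sn_v\wedge\Sn_y,\qquad
\Sn_v:=\inf\{t\ge0:\Vn(t)=0\},\quad \Sn_y:=\inf\{t\ge0:\Yn(t)=0\}.
\]

The limit depends on the constants
\[
\sigma_+^2:=2(\lambda_0+b\lambda_1),\quad
\sigma_-^2:=2(\mu_0+a\mu_1),\quad
\rho:=-\frac{2(\lambda_1+\mu_1)}{\sigma_+\sigma_-},\quad
\kappa_L:=\frac{\lambda_2\mu_1}{\theta_b\lambda_1},\quad
\kappa_R:=-\frac{\mu_2\lambda_1}{\theta_s\mu_1}.
\]
Let $\sigma(\cdot)$ equal $\sigma_+$ on $(0,\infty)$ and $\sigma_-$ on
$(-\infty,0]$. Take independent standard Brownian motions $B$ and $\beta$,
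and set
\begin{equation}\label{Gdef}
G:=B\circ\Theta^{-1},\qquad \Theta(t):=\int_0^t\sigma^{-2}(B(s))\,ds.
\end{equation}
This is the \emph{two-speed Brownian motion} of \cite{ALSY}, also known as
oscillating Brownian motion \cite{KW}. Put
$\gamma_\pm(t):=\max\{s\in[0,t]:\pm G(s)\ge0\}$ and
\[
B_V:=\sigma_+\Big(\sqrt{1-\rho^2}\,\beta-\frac{\rho}{\sigma_-}G\Big),\qquad
B_Y:=\sigma_-\Big(\sqrt{1-\rho^2}\,\beta-\frac{\rho}{\sigma_+}G\Big).
\]
The limiting queues are
\begin{equation}\label{limit}
\begin{aligned}
W^*&:=\max\{G,0\},&\qquad V^*&:=\kappa_L+B_V-B_V\circ\gamma_+,\\
X^*&:=\min\{G,0\},& Y^*&:=\kappa_R+B_Y-B_Y\circ\gamma_-,
\end{aligned}
\end{equation}
with $V^*(0-):=v_0$ and $Y^*(0-):=y_0$. Let $S_v^*$ and $S_y^*$ be the
first zeros of $V^*$ and $Y^*$, and let $S^*:=S_v^*\wedge S_y^*$.

\begin{theorem}[Almost, Lehoczky, Shreve \& Yu]\label{Main}
Under Assumptions \ref{A1} and \ref{A2}, the following convergences hold
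jointly.
\begin{enumerate}
\item[\rm(i)] $(\Vn,\Wn,\Xn,\Yn)\Longrightarrow(V^*,W^*,X^*,Y^*)$ in
$D[0-,\infty)\times D[0,\infty)\times D[0,\infty)\times D[0-,\infty)$ with
the topology $M_1\times J_1\times J_1\times M_1$.
\item[\rm(ii)] $\Sn\Longrightarrow S^*$, and {\rm(i)} remains true when the
left side is stopped at $\Sn$ and the right side at $S^*$.
\item[\rm(iii)] In $\R^6$,
\[
\Qn(\Sn)\Longrightarrow
\big(\kappa_L,0,0,X^*(S^*),\kappa_R,0\big)\ind_{\{S_v^*<S_y^*\}}
+\big(0,\kappa_L,W^*(S^*),0,0,\kappa_R\big)\ind_{\{S_y^*<S_v^*\}}.
\]
\end{enumerate}
Almost surely, $S_v^*$ and $S_y^*$ are finite and distinct,
$X^*(S_v^*)<0$, and $W^*(S_y^*)>0$.
\end{theorem}

The three parts are Theorems 5.28, 6.1 and 6.2 of \cite{ALSY}. There the
limit is built by attaching an independent Brownian motion to each
excursion of $G$. That construction has the same law as \eqref{limit},
because, given $G$, the increments of $\beta$ on the different excursion
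intervals are independent Brownian motions. Section 7 of \cite{ALSY} goes
on to compute statistics of this law; we do not revisit those computations.

We take several ideas from \cite{ALSY}: the martingale $\Gn$ and the
collapsing coordinate of Section \ref{SecInterior}, the use of balance
equations to find occupation times (their Proposition 4.9), and the view of
$\Vn$ as a process pulled toward $\kappa_L$ whose oscillations are
controlled by a driving term (their Lemma 5.9 and Proposition 5.17). None
of their results is assumed. The proof is shortened in three places.

First, adding a piecewise linear function of the interior queues to $V^n$
produces \emph{exactly} a mean-reverting drift (Lemma \ref{Lcorr}). Hence
no second-order limits of occupation times are needed. This is an instance
of the classical corrector method \cite{PSV}.

Second, the resulting equation is linear with respect to a suitable clock,
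so it can be solved (Lemma \ref{Lvoc}). The solution gives the boundedness
of $\Vn$, its $M_1$ modulus and its pointwise limit, and it also handles
the outer queues $U^n,Z^n$. For an earlier $M_1$ limit obtained from a
linear equation with large friction, see Hintze \& Pavlyukevich \cite{HP}.

Third, Knight's theorem identifies the noise on all excursions at once, and
Brownian scaling settles the hitting times. Excursions need not be
enumerated or matched, and the decomposition theory of $G$ in
\cite[Appendix A]{ALSY} is not needed.

\section{Section-by-section summary}

Section \ref{SecNotation} states the assumptions and the standard results
that we quote. Section \ref{SecInterior} tabulates the dynamics and finds
the limit of $(\Wn,\Xn)$. Section \ref{SecBracketing} treats $\Vn$ and
$\Yn$ and proves part (i) of Theorem \ref{Main}. Section \ref{SecVanish}
proves the remaining parts.

\section{Notation and Assumptions}\label{SecNotation}

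All the $\lambda_i$, the $\mu_i$, $\theta_b$ and $\theta_s$ are positive.
The following assumptions are those of \cite{ALSY}.

\begin{assumption}\label{A1}
For some $a,b>1$ with $a+b>ab$, we have $a\lambda_0=b\mu_0$ and
\[
\lambda_1=(a-1)\lambda_0,\quad \lambda_2=(a+b-ab)\lambda_0,\quad
\mu_1=(b-1)\mu_0,\quad \mu_2=(a+b-ab)\mu_0.
\]
\end{assumption}

With $\nu:=a\lambda_0$ and $c:=\lambda_2/b>0$, this gives
\begin{equation}\label{ids}
\begin{gathered}
c=\mu_0-\lambda_1=\lambda_0-\mu_1,\qquad \lambda_2=bc,\qquad \mu_2=ac,\\
\nu=b\mu_0=\lambda_0+\lambda_1=\mu_0+\mu_1=\lambda_1+c+\mu_1
=\lambda_2+b\lambda_1=\mu_2+a\mu_1.
\end{gathered}
\end{equation}
In particular $\sigma_\pm^2>2(\lambda_1+\mu_1)$, so $-1<\rho<0$.

\begin{assumption}\label{A2}
We have $U^n(0)\ge0\ge Z^n(0)$, and $\Qn(0)$ converges in distribution to a
constant $(u_0,v_0,0,0,y_0,z_0)$ with $v_0>0>y_0$.
\end{assumption}

By conditioning on $Q^n(0)$, it suffices to treat nonrandom initial states
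with $V^n(0)>0>Y^n(0)$, and we do so.

We write $x^\pm=\max\{\pm x,0\}$ and
$\osc(C;s,t)=\sup_{r,r'\in[s,t]}|C(r)-C(r')|$. The segment between two real
numbers $x$ and $y$, in either order, is $[x,y]$. A sequence of processes
is $O(1)$ if its supremum norms on each compact interval are tight. It is
\emph{$C$-tight} if it is $J_1$-tight and all its limit points are
continuous. The space $D[0-,\infty)$ consists of the c\`adl\`ag functions
on $[-1,\infty)$ that equal a constant $x(0-)$ on $[-1,0)$. For the
pre-limit processes, $x(0-):=x(0)$.

We quote three groups of standard results.

\begin{description}
\item[(F1)] \emph{Let $M^n$ be square-integrable martingales in $\R^d$,
with convergent nonrandom initial values and jumps bounded by $K/\sqrt n$.
If the predictable covariation matrices $\langle M^n\rangle$ are $C$-tight,
then so are the pairs $(M^n,\langle M^n\rangle)$, and every limit point has
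the form $(M,\langle M\rangle)$ with $M$ a continuous local martingale.}

See \cite[VI.3.26, VI.4.13, VI.6.29, IX.1.19]{JS}. Statement VI.6.29
concerns $[M^n]$. The entries of $[M^n]-\langle M^n\rangle$ vanish in the
limit, being local martingales with predictable variation at most
$K^2n^{-1}\tr\langle M^n\rangle$.

\item[(F2)] \emph{Let $x_n,x\in D[0-,\infty)$. Suppose that
$x_n(t)\to x(t)$ on a set of continuity points of $x$ that is dense in
$[-1,\infty)$, and that for every $T$,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\
\sup_{t_1\le t_2\le t_3\le T\wedge(t_1+\delta)}
\dist\big(x_n(t_2),[x_n(t_1),x_n(t_3)]\big)=0.
\]
Then $x_n\to x$ in $M_1$. Convergence in $M_1$ implies
$\inf_{[-1,T]}x_n\to\inf_{[-1,T]}x$ whenever $x$ is continuous at $T$.}
See \cite[Theorem 12.5.1, Section 12.9, Theorem 13.4.1]{Whitt}.

\item[(F3)] \emph{A continuous local martingale $M$ is constant on every
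interval on which $\langle M\rangle$ is constant, and
$\int\ind_{\{M=0\}}d\langle M\rangle=0$. If $M(0)=0$ and
$\langle M\rangle(\infty)=\infty$, then $M=B\circ\langle M\rangle$ for a
standard Brownian motion $B$. For two such martingales with zero
covariation, the two Brownian motions are independent (Knight's theorem).}
See \cite[IV.1.13, VI.1.6, V.1.6, V.1.9]{RY}.
\end{description}

When we use the Skorohod Representation Theorem to make some functionals of
$Q^n$ converge almost surely, we also place $Q^n$ on the new probability
space, by sampling it from its conditional law given those functionals.

\begin{lemma}\label{Lpaths}
The processes in \eqref{Gdef} and \eqref{limit} have the following
properties.
\begin{enumerate}
\item[\rm(a)] Almost surely, $G$ takes both signs in every neighborhood in
$[0,\infty)$ of each of its zeros.
\item[\rm(b)] $V^*$ and $Y^*$ are c\`adl\`ag, and are continuous wherever
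$G\ne0$.
\item[\rm(c)] For every $k>0$, the process
$\xi:=(V^*(t)-\kappa_L)_{t\ge0}$ has the same law as $k\xi(\cdot/k^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost surely, the maximum and the minimum of $B$ over every nondegenerate
interval with rational endpoints are nonzero. This gives (a) for $B$, and
hence for $G$. The functions $\gamma_\pm$ are nondecreasing and
right-continuous. Near a time at which $G\neq0$, each is either constant or
the identity. This gives (b). Applying the scaling in (c) to $(B,\beta)$
preserves its law and applies the same scaling to $G$ and to $\xi$.
\end{proof}

\section{Interior queues}\label{SecInterior}

\subsection{Queue dynamics}

A state is a point $q=(u,v,w,x,y,z)\in\mathbb Z^6$ with $u\ge0\ge z$ that
lies in one of six regions, one for each possible position of the bid and
the ask:
\[
\begin{aligned}
\rNE&=\{w\ge0,\,x>0\},&\quad \rE&=\{w>0,\,x=0\},&\quad \rO&=\{w=x=0\},\\
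\rSE&=\{w>0,\,x<0\},& \rS&=\{w=0,\,x<0\},& \rSW&=\{w<0,\,x\le0\}.
\end{aligned}
\]
Each transition changes one coordinate by one unit. With
$\hat q=q/\sqrt n$, the pairs (rate of increase, rate of decrease) are
\begin{equation}\label{rates}
\begin{array}{c|cccccc}
 &\rNE&\rE&\rO&\rSE&\rS&\rSW\\ \hline
u&(0,\theta_b\hat u)&(0,\theta_b\hat u)&(0,0)&(0,\theta_b\hat u)&(0,0)&(\lambda_2,0)\\
v&(0,\theta_b\hat v^+)&(0,0)&(0,\mu_0)&(\lambda_2,0)&(\lambda_2,\mu_0)&(\lambda_1,\mu_0)\\
w&(\lambda_2,0)&(\lambda_2,\mu_0)&(\lambda_2,\mu_1)&(\lambda_1,\mu_0)&(\lambda_1,\mu_1)&(\lambda_0,\mu_1)\\
x&(\lambda_1,\mu_0)&(\lambda_1,\mu_1)&(\lambda_1,\mu_2)&(\lambda_0,\mu_1)&(\lambda_0,\mu_2)&(0,\mu_2)\\
y&(\lambda_0,\mu_1)&(\lambda_0,\mu_2)&(\lambda_0,0)&(0,\mu_2)&(0,0)&(\theta_s\hat y^-,0)\\
z&(0,\mu_2)&(0,0)&(0,0)&(\theta_s\hat z^-,0)&(\theta_s\hat z^-,0)&(\theta_s\hat z^-,0)
\end{array}
\end{equation}
These rates and the assumptions are invariant under the reflection
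$q\mapsto-(z,y,x,w,v,u)$ combined with the exchanges
$\lambda_i\leftrightarrow\mu_i$, $a\leftrightarrow b$ and
$\theta_b\leftrightarrow\theta_s$. The words ``by symmetry'' refer to this
operation, which exchanges $\sigma_+$ with $\sigma_-$ and $\kappa_L$ with
$-\kappa_R$.

Let $\sL$ be the generator of $Q^n$. From \eqref{rates} we read off the
drifts $\sL f$ of six functions:
\begin{equation}\label{drifts}
\begin{array}{c|cccccc}
f&\rNE&\rE&\rO&\rSE&\rS&\rSW\\ \hline
w^+&\lambda_2&\lambda_2-\mu_0&\lambda_2&-c&\lambda_1&0\\
w^-&0&0&\mu_1&0&\mu_1&-c\\
x^+&-c&\lambda_1&\lambda_1&0&0&0\\
x^-&0&\mu_1&\mu_2&-c&\mu_2-\lambda_0&\mu_2\\
v&-\theta_b\hat v^+&0&-\mu_0&\lambda_2&\lambda_2-\mu_0&-c\\
u&-\theta_b\hat u&-\theta_b\hat u&0&-\theta_b\hat u&0&\lambda_2
\end{array}
\end{equation}

\subsection{Diffusion scaling}

The scaled occupation time of a region $R$ is
$P^n_R(t):=\int_0^t\ind_R(Q^n(ns))\,ds$. For a linear combination $f$ of
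the positive and negative parts of the coordinates, put
\begin{equation}\label{Mf}
M_f^n(t):=f(\Qn(t))-\sqrt n\int_0^t\sL f(Q^n(ns))\,ds.
\end{equation}

\begin{lemma}\label{Lmart}
The process $M_f^n$ is a martingale with jumps at most $K/\sqrt n$, where
$K$ depends only on $f$. For every $T$,
$\sup_n\EE\sup_{t\le T}M_f^n(t)^2<\infty$.
\end{lemma}

\begin{proof}
Arrivals occur at the constant total rate $\sum_i(\lambda_i+\mu_i)$. An
arrival raises $\|q\|_1$ by at most one, and a cancellation lowers it by
one. The number of transitions by time $nT$ is therefore at most
$\|Q^n(0)\|_1$ plus twice the number of arrivals, so its mean is at most a
constant times $n$. In particular the chain does not explode, and $M_f^n$
is a local martingale by Dynkin's formula. Since $f$ is Lipschitz, each
transition moves $M^n_f$ by at most $K/\sqrt n$. Hence $\EE[M_f^n](T)$ is
bounded in $n$, and Doob's inequality applies.
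\end{proof}

If $r(q,q')$ denotes the transition rates, the predictable covariations are
given by
\begin{equation}\label{bracket}
\frac{d}{dt}\langle M_f^n,M_{\tilde f}^n\rangle(t)
=\sum_{q'}r(q,q')\big(f(q')-f(q)\big)\big(\tilde f(q')-\tilde f(q)\big),
\qquad q=Q^n(nt).
\end{equation}

\subsection{Transformation of variables}

Define
\[
g:=w^++bx^+-aw^--x^-,\qquad \Gn:=g(\Qn).
\]
By \eqref{drifts} and \eqref{ids}, $\sL g=0$ in every region. Thus
$\Gn=M_g^n$ is a martingale.

\begin{lemma}\label{Lcrush}
The processes $\Wn-(\Gn)^+$ and $\Xn+(\Gn)^-$ tend to zero in probability,
uniformly on compact intervals.
\end{lemma}

\begin{proof}
Let $m=w^+\wedge x^-$ and $h=x^++w^-+m$. In every region
$g^+=w^++bx^+-m$ and $g^-=x^-+aw^--m$. Hence $|w-g^+|\le bh$ and
$|x+g^-|\le ah$, and it suffices to bound $h$.

The function $h$ moves by unit steps. When $h=0$, it increases at rate
$\lambda_1+\mu_1$. When $h>0$, its rates of increase and decrease are
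$(\lambda_1,\mu_0)$ or $(\mu_1,\lambda_0)$, except on the diagonal
$w=-x>0$, where it cannot increase. With
$\zeta:=\min\{\mu_0/\lambda_1,\lambda_0/\mu_1\}>1$, it follows that
$\sL\zeta^h\le0$ when $h>0$, and that $\sL\zeta^h\le\zeta\nu$ everywhere.
Dynkin's formula, stopped when $h$ first reaches $\varepsilon\sqrt n$,
gives
\[
\PP\Big\{\sup_{t\le T}h(\Qn(t))\ge\varepsilon\Big\}
\le\zeta^{-\varepsilon\sqrt n}\big(\zeta^{h(Q^n(0))}+\zeta\nu nT\big).
\]
The right side tends to zero because $h(Q^n(0))=o(\sqrt n)$.
\end{proof}

\subsection{Convergence of $\Gn$}\label{SubG}

The interior queues jump at bounded rates. Moreover, $w$ always increases
at rate at least $\min_i\lambda_i$, and each such jump raises $g$ by $1$ or
$a$. By \eqref{bracket}, the slope of $\langle\Gn\rangle$ therefore lies
between two positive constants. The $P_R^n$ are $1$-Lipschitz. By (F1) and
Lemma \ref{Lcrush}, the sequence
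$(\Gn,\langle\Gn\rangle,(P_R^n)_R,\Wn,\Xn)$ is $C$-tight.

Consider any subsequence, realized so that it converges almost surely,
uniformly on compact intervals. Its limit has the form
$(G,\langle G\rangle,(P_R)_R,G^+,-G^-)$, where $G$ is a continuous local
martingale starting at zero. Proposition \ref{PG} will justify the use of
the letter $G$. By (F3) and the lower bound on the slope of
$\langle G\rangle$, the zero set of $G$ has Lebesgue measure zero. The
densities $p_R:=P_R'$ exist and sum to one almost everywhere.

\begin{lemma}\label{Locc}
On a compact interval where $G>0$, the chain stays in
$\rNE\cup\rE\cup\rSE$ for all large $n$. On one where $G<0$, it stays in
$\rSE\cup\rS\cup\rSW$ for all large $n$. Almost everywhere,
\[
(p_{\rNE},p_{\rE},p_{\rSE})=\frac{(\lambda_1,c,\mu_1)}{\nu}
\ \text{ on }\{G>0\},\qquad
(p_{\rSE},p_{\rS},p_{\rSW})=\frac{(\lambda_1,c,\mu_1)}{\nu}
\ \text{ on }\{G<0\}.
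\]
\end{lemma}

\begin{proof}
The first two assertions hold because $g\le0$ on $\rO\cup\rS\cup\rSW$ and
$g\ge0$ on $\rNE\cup\rE\cup\rO$. For $f\in\{w^\pm,x^\pm\}$, both $f(\Qn)$
and $M_f^n$ are $O(1)$. Dividing \eqref{Mf} by $\sqrt n$, passing to the
limit and differentiating, we obtain
\begin{equation}\label{balance}
\sum_R\sL f(R)\,p_R=0\quad\text{almost everywhere}.
\end{equation}
On $\{G>0\}$, the rows $x^\pm$ of \eqref{drifts} give
$cp_{\rNE}=\lambda_1p_{\rE}$ and $cp_{\rSE}=\mu_1p_{\rE}$. On $\{G<0\}$,
the rows $w^\pm$ give $cp_{\rSE}=\lambda_1p_{\rS}$ and
$cp_{\rSW}=\mu_1p_{\rS}$. In each case the three densities sum to one.
\end{proof}

\begin{lemma}\label{Lcov}
Let $f=\alpha_1v+\alpha_2w^++\alpha_3w^-+\alpha_4x^-+\alpha_5x^+$, and let
$\tilde f$ have the same form with coefficients $\tilde\alpha_i$. If $G<0$
on $[s,t]$, then the increment of $\langle M_f^n,M_{\tilde f}^n\rangle$
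over $[s,t]$ converges to
\[
2(t-s)\Big(\frac{\mu_0}{a}\alpha_1\tilde\alpha_1
+\frac{\lambda_1}{b}\alpha_2\tilde\alpha_2
+\frac{\mu_1}{a}\alpha_3\tilde\alpha_3
+\frac{\lambda_0}{b}\alpha_4\tilde\alpha_4\Big).
\]
\end{lemma}

\begin{proof}
A transition from a state in $\rSE\cup\rS\cup\rSW$ leaves $x^+$ unchanged
and moves at most one of $v,w^+,w^-,x^-$. These four functions move by unit
steps, at rates that are constant on each of the three regions. By
\eqref{bracket}, we need only average their jump rates with the weights
$p_R$.

Each has average drift zero. For the last three this is \eqref{balance}.
For $v$ it follows from
$\lambda_1\lambda_2+c(\lambda_2-\mu_0)-\mu_1c=\mu_0\lambda_2-c\nu=0$. The
average jump rate is therefore twice the average rate of decrease. By
\eqref{rates}, the latter rates are, respectively,
\[
\mu_0(p_{\rS}+p_{\rSW})=\frac{\mu_0}{a},\qquad
\mu_0p_{\rSE}=\frac{\lambda_1}{b},\qquad
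\lambda_0p_{\rSW}=\frac{\mu_1}{a},\qquad
\lambda_0(p_{\rSE}+p_{\rS})=\frac{\lambda_0}{b}.\qedhere
\]
\end{proof}

\begin{proposition}\label{PG}
The limit $G$ has the form \eqref{Gdef}, where $B$ is the standard Brownian
motion for which $G=B\circ\langle G\rangle$.
\end{proposition}

\begin{proof}
On $\{G<0\}$, Lemma \ref{Lcov} gives
$\langle G\rangle'=2(\lambda_1/b+a\mu_1+\lambda_0/b)=\sigma_-^2$. By
symmetry, $\langle G\rangle'=\sigma_+^2$ on $\{G>0\}$. Since
$\langle G\rangle$ is Lipschitz and $\{G=0\}$ is null,
$d\langle G\rangle=\sigma^2(G)\,dt$. Take $B$ from (F3). A change of
variables yields
$\Theta(\langle G\rangle(t))=\int_0^t\sigma^{-2}(G)\,d\langle G\rangle=t$,
so $\langle G\rangle=\Theta^{-1}$.
\end{proof}

\section{Bracketing queues}\label{SecBracketing}

We treat $V^n$, together with the outer queue $U^n$ that is needed in
Section \ref{SecVanish}. The corresponding definitions and results for
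$Y^n$ and $Z^n$ follow by symmetry.

\subsection{Governing equations}

Define the correctors
\[
\phi_V(w,x):=bw^+-w^-+\frac{b(\mu_0-\lambda_2)}{\lambda_1}x^+,\qquad
\phi_U(w,x):=bw^--\frac{b\mu_1}{\lambda_1}
\Big(w^++\frac{\lambda_1-\lambda_2}{\lambda_1}x^+\Big).
\]

\begin{lemma}\label{Lcorr}
At every state,
\begin{align*}
\sL(v+\phi_V)&=\theta_b(\kappa_L-\hat v^+)\,\ind_{\rNE},\\
\sL(u+\phi_U)&=\theta_b(\kappa_L-\hat u)\,\ind_{\rNE\cup\rE\cup\rSE}
-\theta_b\kappa_L\frac{\nu}{\lambda_1}\,\ind_{\rNE}.
\end{align*}
\end{lemma}

\begin{proof}
List the regions in the order used in \eqref{drifts}. By \eqref{ids},
\[
\sL(v+bw^+-w^-)=\big(b\lambda_2-\theta_b\hat v^+,\ b(\lambda_2-\mu_0),\
b(\lambda_2-\mu_0),\ 0,\ 0,\ 0\big).
\]
The $x^+$ term of $\phi_V$ cancels the second and third entries. In the
first entry it turns $b\lambda_2$ into
$\lambda_2(b\lambda_1+\lambda_2-\mu_0)/\lambda_1=\theta_b\kappa_L$.
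Likewise,
\begin{align*}
\sL(u+bw^-)&=\big(-\theta_b\hat u,\ -\theta_b\hat u,\ b\mu_1,\
-\theta_b\hat u,\ b\mu_1,\ 0\big),\\
\sL\Big(w^++\frac{\lambda_1-\lambda_2}{\lambda_1}x^+\Big)
&=\Big(\frac{c\nu}{\lambda_1}-c,\ -c,\ \lambda_1,\ -c,\ \lambda_1,\ 0\Big).
\end{align*}
Subtract $b\mu_1/\lambda_1$ times the second line from the first, and use
$bc\mu_1/\lambda_1=\theta_b\kappa_L$.
\end{proof}

Let $M_V^n$ and $M_U^n$ be the martingales \eqref{Mf} of $v+\phi_V$ and
$u+\phi_U$, and put
\[
C_V^n:=M_V^n-\phi_V(\Wn,\Xn),\qquad C_U^n:=M_U^n-\phi_U(\Wn,\Xn).
\]
For every real $v$ we have
$\kappa_L-v^+=-(v-\kappa_L)\,\kappa_L/(\kappa_L+v^-)$. Lemma \ref{Lcorr}
thus gives
\begin{align}
\Vn(t)&=C_V^n(t)-\int_0^t(\Vn-\kappa_L)\,dA_V^n,\label{Veq}\\
\Un(t)&=C_U^n(t)-\sqrt n\,\theta_b\kappa_L\frac{\nu}{\lambda_1}P^n_{\rNE}(t)
-\int_0^t(\Un-\kappa_L)\,dA_U^n,\label{Ueq}
\end{align}
with the continuous nondecreasing clocks
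\[
A_V^n(t):=\sqrt n\,\theta_b\int_0^t
\frac{\kappa_L}{\kappa_L+(\Vn)^-}\,dP^n_{\rNE},\qquad
A_U^n:=\sqrt n\,\theta_b\big(P^n_{\rNE}+P^n_{\rE}+P^n_{\rSE}\big).
\]

\subsection{Controlling the oscillations}

The next lemma is deterministic, so it does not matter that $A^n_V$ depends
on $\Vn$.

\begin{lemma}\label{Lvoc}
Suppose $y(t)=C(t)-\int_0^ty\,dA$ for $t\ge0$, where $y$ and $C$ are
c\`adl\`ag and $A$ is continuous and nondecreasing. For $s\le t$, the
number $y(t)-e^{A(s)-A(t)}y(s)$ is a weighted average of the increments
$C(t)-C(r)$, $r\in[s,t]$. Consequently
\begin{equation}\label{forget}
\big|y(t)-e^{A(s)-A(t)}y(s)\big|\le\osc(C;s,t),
\end{equation}
and for $t_1\le t_2\le t_3$,
\begin{equation}\label{modulus}
\dist\big(y(t_2),[y(t_1),y(t_3)]\big)\le2\osc(C;t_1,t_3).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. The function $\eta(r):=y(r)+C(t)-C(r)$ is continuous and of finite
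variation, with $d\eta=-y\,dA$. Hence $d(e^A\eta)=(\eta-y)\,de^A$.
Integrating over $[s,t]$ gives
\[
y(t)-e^{A(s)-A(t)}y(s)=e^{-A(t)}\Big[e^{A(s)}\big(C(t)-C(s)\big)
+\int_s^t\big(C(t)-C(r)\big)\,de^{A(r)}\Big].
\]
The weights on the right are nonnegative and have total mass one. This
proves the first assertion and \eqref{forget}.

The three numbers $e^{A(t_1)-A(t_i)}y(t_1)$, $i=1,2,3$, form a monotone
sequence. The first is $y(t_1)$. By \eqref{forget}, the other two are
within $\osc(C;t_1,t_3)$ of $y(t_2)$ and $y(t_3)$. This proves
\eqref{modulus}.
\end{proof}

We shall apply the lemma with $y=\Vn-\kappa_L$ and with $y=\Un-\kappa_L$.

\subsection{Boundedness in probability}

\begin{lemma}\label{Ltight}
We have $\Qn=O(1)$, and the martingales
$M^n:=(\Gn,M_U^n,M_V^n,M_Y^n,M_Z^n)$ satisfy the hypotheses of {\rm(F1)}.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lvoc} with $s=0$ to \eqref{Veq} and \eqref{Ueq}. The
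$P^n_{\rNE}$ term in \eqref{Ueq} has nonpositive increments, so
\begin{equation}\label{bounds}
\begin{aligned}
|\Vn(t)-\kappa_L|&\le|\Vn(0)-\kappa_L|+\osc(C_V^n;0,t),\\
-\kappa_L\le\Un(t)-\kappa_L&\le|\Un(0)-\kappa_L|+\osc(C_U^n;0,t).
\end{aligned}
\end{equation}
The right sides are $O(1)$ by Lemma \ref{Lmart} and the tightness of
$(\Wn,\Xn)$. Together with symmetry, this shows that $\Qn=O(1)$. The total
jump rate in \eqref{rates} is then $O(1)$, and by \eqref{bracket} so are
the slopes of $\langle M^n\rangle$. The Arzel\`a--Ascoli theorem shows that
$\langle M^n\rangle$ is $C$-tight.
\end{proof}

\subsection{The limiting martingales}\label{SubRep}

Every subsequence now has a further subsequence along which
$(M^n,\langle M^n\rangle,(P_R^n)_R,\Wn,\Xn)$ converges in law to a
continuous limit. For the rest of the paper we fix such a further
subsequence, and we realize the convergence almost surely, uniformly on
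compact intervals. The results of Section \ref{SubG} apply. The limit
$(G,M_U,M_V,M_Y,M_Z)$ of $M^n$ is a continuous local martingale, and its
covariation matrix is the limit of $\langle M^n\rangle$. The processes
$C_U^n$ and $C_V^n$ have continuous limits $C_U$ and
\begin{equation}\label{CV}
C_V=M_V-bG^+.
\end{equation}
By \eqref{bounds}, almost surely $\Un$ and $\Vn$ are bounded on each
compact interval, uniformly in $n$.

We shall construct the processes \eqref{limit} on this probability space
and show that the convergences in Theorem \ref{Main} hold there almost
surely. Since the law of \eqref{limit} does not depend on the subsequence,
this will prove the theorem.

\begin{lemma}\label{Lbeta}
There is a standard Brownian motion $\beta$, independent of $B$, such that
$M_V-B_V$ is constant on every interval where $G<0$, and $M_Y-B_Y$ is
constant on every interval where $G>0$.
\end{lemma}

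\begin{proof}
On $\{G<0\}$, Lemma \ref{Lcov} gives
\[
\langle M_V\rangle'=2\Big(\frac{\mu_0}{a}+b\lambda_1+\frac{\mu_1}{a}\Big)
=\sigma_+^2,\qquad
\langle M_V,G\rangle'=2(\lambda_1+\mu_1)=-\rho\sigma_+\sigma_-.
\]
Define
\[
N_V:=\frac{M_V/\sigma_++\rho G/\sigma_-}{\sqrt{1-\rho^2}},\qquad
N_Y:=\frac{M_Y/\sigma_-+\rho G/\sigma_+}{\sqrt{1-\rho^2}}.
\]
Then $\langle N_V\rangle'=1$ and $\langle N_V,G\rangle'=0$ on $\{G<0\}$. By
symmetry, the same holds for $N_Y$ on $\{G>0\}$. Therefore
\[
\beta:=\int_0^\cdot\ind_{\{G<0\}}\,dN_V+\int_0^\cdot\ind_{\{G>0\}}\,dN_Y
\]
satisfies $\langle\beta\rangle(t)=t$ and $\langle\beta,G\rangle=0$. By
(F3), it is a standard Brownian motion independent of $B$. The quadratic
variation of $M_V-B_V=\sigma_+\sqrt{1-\rho^2}\,(N_V-\beta)$ does not grow
on $\{G<0\}$, so (F3) gives the constancy of this process. The argument for
$M_Y-B_Y$ is the same.
\end{proof}

From now on, $V^*,W^*,X^*,Y^*$ are given by \eqref{limit} with these $B$
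and $\beta$.

\subsection{Convergence of $(\Vn,\Wn,\Xn,\Yn)$}

\begin{proposition}\label{Ppoint}
Almost surely, whenever $t_n\to t$ and $G(t)\ne0$, we have
$\Vn(t_n)\to V^*(t)$ and $\Yn(t_n)\to Y^*(t)$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $\Vn$. Suppose that $G$ is positive
somewhere in an interval $(s,r)$, and let $r_n\to r$. Then
$P_{\rNE}(r)>P_{\rNE}(s)$ by Lemma \ref{Locc}. Since $\Vn$ is bounded, it
follows that $A_V^n(r_n)-A_V^n(s)\to\infty$. Hence \eqref{forget} gives
\begin{equation}\label{reset}
\limsup_{n\to\infty}|\Vn(r_n)-\kappa_L|\le\osc(C_V;s,r).
\end{equation}

If $G(t)>0$, take $r_n=t_n$ and let $s\uparrow t$. We obtain
$\Vn(t_n)\to\kappa_L=V^*(t)$.

If $G(t)<0$, let $\gamma=\gamma_+(t)$, so that $G(\gamma)=0$ and $G<0$ on
$(\gamma,t]$. By Lemma \ref{Lpaths}(a), $\gamma>0$ and $G$ is positive at
times arbitrarily close to $\gamma$ on the left. Take $0\le s<\gamma<r<t$.
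For large $n$, the clock $A_V^n$ is constant on $[r,t_n]$ by Lemma
\ref{Locc}, so $\Vn(t_n)=\Vn(r)+C_V^n(t_n)-C_V^n(r)$. Using \eqref{reset}
with $r_n=r$, we find
\[
\limsup_{n\to\infty}\big|\Vn(t_n)-\kappa_L-C_V(t)+C_V(r)\big|
\le\osc(C_V;s,r).
\]
Letting $s\uparrow\gamma$ and $r\downarrow\gamma$ yields
$\Vn(t_n)\to\kappa_L+C_V(t)-C_V(\gamma)$. By \eqref{CV} and Lemma
\ref{Lbeta}, this limit is $\kappa_L+B_V(t)-B_V(\gamma)=V^*(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(i)]
We already have $(\Wn,\Xn)\to(W^*,X^*)$ uniformly on compact intervals.
Also, $\Vn(t)\to V^*(t)$ for $t\in[-1,0)$ by Assumption \ref{A2}, and for
$G(t)\ne0$ by Proposition \ref{Ppoint}. By Lemma \ref{Lpaths}, these times
form a dense set of continuity points of $V^*$. The oscillation condition
in (F2) follows from \eqref{modulus}, applied at the times $t_i^+$, because
$C_V^n$ converges uniformly on compact intervals to a continuous function.
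Thus $\Vn\to V^*$ in $M_1$, and by symmetry $\Yn\to Y^*$ in $M_1$.
\end{proof}

\section{When bracketing queues vanish}\label{SecVanish}

We remain on the probability space of Section \ref{SubRep}.

\subsection{The vanishing times}

\begin{lemma}\label{Lhit}
Almost surely, $S_v^*<\infty$, $G(S_v^*)<0$, $V^*(S^*_v)=0$, and
$\Sn_v\to S_v^*$. Likewise, $S_y^*<\infty$, $G(S_y^*)>0$, $Y^*(S^*_y)=0$,
and $\Sn_y\to S_y^*$.
\end{lemma}

\begin{proof}
By symmetry we need only prove the first statement. Let $\xi=V^*-\kappa_L$
and, for $k>0$, let $\tau(k):=\inf\{t\ge0:\xi(t)<-k\}$. By Lemma
\ref{Lpaths}(c), neither of the probabilities
\[
\PP\{\tau(k)<\infty\},\qquad\PP\{\tau(k-)<\tau(k)\}
\]
depends on $k$. Letting $k\downarrow0$ shows that the first equals
$\PP\{\inf\xi<0\}$. This is one: on a negative excursion of $G$, the
independent Brownian motion $\beta$ falls below its value at the start of
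the excursion, and then $\xi<0$ because $\rho<0$. The second probability is
zero by Fubini's theorem, since the monotone function $\tau$ has only
countably many jumps.

Thus, almost surely, $\tau^*:=\tau(\kappa_L)$ is finite and equals
$\tau(\kappa_L-)$. If $T<\tau^*$, then $T<\tau(k)$ for some $k<\kappa_L$.
Consequently
\begin{equation}\label{cross}
\inf_{[0,T]}V^*>0\ \text{ for }T<\tau^*,\qquad
\inf_{[0,T]}V^*<0\ \text{ for }T>\tau^*.
\end{equation}
Right-continuity gives $V^*(\tau^*)\le0$. This forces $G(\tau^*)<0$,
because $V^*=\kappa_L$ on $\{G\ge0\}$. Hence $V^*$ is continuous at
$\tau^*$, so $V^*(\tau^*)=0$ and $S_v^*=\tau^*$.

Finally, $V^n$ starts above zero and moves by unit steps, so $\Sn_v\le T$
if and only if $\inf_{[0,T]}\Vn\le0$. When $G(T)\ne0$, this infimum
converges to $v_0\wedge\inf_{[0,T]}V^*$ by (F2). Such times $T$ are dense,
so \eqref{cross} gives $\Sn_v\to S_v^*$.
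\end{proof}

\subsection{The outer queues}

\begin{lemma}\label{Louter}
Almost surely, whenever $t_n\to t$ and $G(t)\ne0$, we have
$\Un(t_n)\to\kappa_L\ind_{\{G(t)<0\}}$ and
$\Zn(t_n)\to\kappa_R\ind_{\{G(t)>0\}}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\Un$. Choose $s<t$ so that $G$ has no
zero in $[s,t]$. We use Lemma \ref{Locc} on $[s,t_n]$, with $n$ large.

If $G(t)<0$, then $P^n_{\rNE}$ is constant on $[s,t_n]$, and
$A_U^n(t_n)-A_U^n(s)\to\infty$ because $p_{\rSE}>0$. Applying
\eqref{forget} to \eqref{Ueq} gives
$\limsup_n|\Un(t_n)-\kappa_L|\le\osc(C_U;s,t)$. Now let $s\uparrow t$.

If $G(t)>0$, then on $[s,t_n]$ the process $\Un$ is nonincreasing and
$dA_U^n(r)=\sqrt n\,\theta_b\,dr$. Divide the increment of \eqref{Ueq} over
this interval by $\sqrt n\,\theta_b$. Since $\Un$ and $C_U^n$ are bounded,
\[
0\le(t_n-s)\,\Un(t_n)\le\int_s^{t_n}\Un(r)\,dr
=\kappa_L\Big[t_n-s-\frac{\nu}{\lambda_1}
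\big(P^n_{\rNE}(t_n)-P^n_{\rNE}(s)\big)\Big]+o(1).
\]
The right side tends to zero because $p_{\rNE}=\lambda_1/\nu$ on $[s,t]$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}(ii) and (iii)}

Lemma \ref{Lhit} gives the last sentence of the theorem. It also gives
$\Sn\to S^*$ and $G(S^*)\ne0$.

Since $W^*$ and $X^*$ are continuous, the stopped interior queues converge
uniformly. For the stopped bracketing queues we use (F2). They converge on
$[-1,0)$ by Assumption \ref{A2}. By Proposition \ref{Ppoint}, they also
converge at every $t\ge0$ with $G(t\wedge S^*)\ne0$. These times form a
dense set of continuity points of the stopped limits. Stopping does not
increase the supremum in (F2), because $t\mapsto t\wedge\Sn$ is
nondecreasing and $1$-Lipschitz. This proves (ii).

Proposition \ref{Ppoint} and Lemma \ref{Louter}, with $t_n=\Sn$, give
\[
\Qn(\Sn)\to\big(\kappa_L\ind_{\{G<0\}},\,V^*,\,W^*,\,X^*,\,Y^*,\,
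\kappa_R\ind_{\{G>0\}}\big)(S^*).
\]
If $S_v^*<S_y^*$, then $G(S^*)<0$ and $V^*(S^*)=0$, so this vector is
$(\kappa_L,0,0,X^*(S^*),\kappa_R,0)$. If $S_y^*<S_v^*$, then $G(S^*)>0$ and
$Y^*(S^*)=0$, so it is $(0,\kappa_L,W^*(S^*),0,0,\kappa_R)$. This proves
(iii).\qed

\end{document}
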